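# A short proof of Tutte's 3-flow conjecture for Cayley graphs on solvable groups of twice square-free order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahanjideh and Kovács proved that every connected Cayley graph of valency at least 4 on a solvable group of order $2n$, with $n$ square-free, has a nowhere-zero 3-flow. We give a short proof that assumes no earlier theorem on flows in Cayley graphs. In the main case the Sylow 2-subgroup is a normal Klein four-group, and we build the flow from closed ladders and two characters of that subgroup.

## 1. Introduction

Tutte conjectured that every 4-edge-connected graph has a nowhere-zero 3-flow. Lovász, Thomassen, Wu and Zhang [5] proved this for 6-edge-connected graphs. For Cayley graphs the conjecture is known for several classes of groups, including abelian groups [7], nilpotent groups [6], groups of order $pq^2$ [8], and groups whose derived subgroup has square-free order [9]. Ahanjideh and Kovács added the following class, and later some groups of order $p^2n$ with $p$ odd [2].

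**Theorem** (Ahanjideh and Kovács [1]). *Let $G$ be a solvable group of order $2n$, where $n$ is square-free. Then every connected simple Cayley graph on $G$ of valency at least 4 has a nowhere-zero 3-flow.*

The proof in [1] is the only one we know of. It uses induction and results of [5–9] to reduce the theorem to four families of graphs. One family is treated with ladders. The other three are treated with a pseudoforest criterion and explicit vertex partitions, in a series of arithmetic subcases.

**What is new.** We give a simpler proof of the full theorem.

- The main step is Proposition 4, a direct argument for groups with a normal Sylow 2-subgroup of order 4. It replaces the reduction to four families, the pseudoforest criterion and all the explicit partitions. It needs no induction and applies to a larger class of groups.
- For the remaining groups, [1] quotes a theorem of Zhang and Zhou [9]. We give a short proof of the case required (Proposition 3).

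We quote only three textbook results.

- A graph has a nowhere-zero 3-flow if and only if it has a nowhere-zero $\mathbb Z_3$-flow (Tutte; see [3, Theorem 21.3]).
- The Fitting subgroup of a finite solvable group contains its centralizer [4, III.4.2].
- A normal Sylow subgroup of a finite group has a complement (Schur–Zassenhaus; see [4, I.18.1]).

**Credit.** The ladder method is due to Nánásiová and Škoviera [6] and was developed in [9]. We claim no novelty for the statements in Section 3, which we prove in full. Lemmas 1 and 2(a) are a form of [9, Theorem 3.3]. Lemma 2(b) is [9, Lemma 4.8], which extends [6, Theorem 3.3]. The cycle in Lemma 2(c) also appears in [2, Section 3]. The division into two cases by the Fitting subgroup, and the description of the centralizer in Proposition 4, follow [1].

## 2. Conventions

Groups and graphs are finite. Graphs have no loops but may have parallel edges. A *flow* is a $\mathbb Z_3$-flow, with the usual convention that reversing an edge negates its value. A graph is *good* if it has a nowhere-zero flow.

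**(F1)** A graph with all degrees even is good, since it decomposes into cycles. A bipartite cubic graph is good: send 1 along every edge from one colour class to the other. Subdivisions and edge-disjoint unions of good graphs are good. In particular, a 5-regular graph with a spanning bipartite cubic subgraph is good.

A *connection multiset* of a group $G$ is a multiset $X$ of non-identity elements in which $t$ and $t^{-1}$ always have the same multiplicity. In $\mathrm{Cay}(G,X)$, that multiplicity is the number of edges joining $g$ and $gt$; these are the *$t$-edges*. The graph is simple when $X$ is a set. Left multiplications are automorphisms. The components are copies of $\mathrm{Cay}(\langle X\rangle,X)$ on the left cosets of $\langle X\rangle$.

**(F2)** If $N\trianglelefteq G$ is disjoint from $X$ and $\mathrm{Cay}(G/N,X/N)$ is good, then $\mathrm{Cay}(G,X)$ is good. Here $X/N$ is the image multiset. Indeed, the quotient map gives a covering of graphs, and a nowhere-zero flow pulls back along it (see [6, Proposition 4.1]).

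A *pair* is a connection multiset of size two. It consists of two involutions, or is $\{y,y^{-1}\}$ with $y$ of order greater than 2. Every connection multiset of odd size splits into one involution and some pairs.

## 3. Ladders

In this section $\Gamma=\mathrm{Cay}(G,X)$, where
$$X=\{x\}\cup S\cup T$$
as multisets, $S$ and $T$ are pairs, and $x$ is an involution lying in neither. Call $T$ *stable* if $xTx=T$, and likewise for $S$.

Suppose that $T$ is stable. Then right multiplication by $x$ preserves $\mathrm{Cay}(G,T)$. For $t\in T$, the sets $\{g,gt\}$ and $\{gx,gtx\}$ are disjoint because $t\ne x$. So we can pair off the $T$-edges, matching an edge on $\{g,gt\}$ with one on $\{gx,gtx\}$. Two matched edges and the two $x$-edges between them form a 4-cycle, called a *square*. Every $T$-edge lies in exactly one square, and every $x$-edge in exactly two.

We call the components of $\mathrm{Cay}(G,\{x\}\cup T)$ the *$T$-ladders*. Their $x$-edges are *rungs* and their $T$-edges are *rails*. The rungs and squares of a ladder can be listed cyclically as $r_1,Q_1,\dots,r_m,Q_m$, where $m\ge2$ and $Q_i$ contains $r_i$ and $r_{i+1}$ (indices modulo $m$).

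**Lemma 1.** *Let $\varphi$ assign values in $\mathbb Z_3$ to the edges of a ladder $L$. Suppose that $\varphi$ is zero on every rail and nonzero on some rung. Then there is a flow $\psi$ on $L$ such that $\varphi+\psi$ is nowhere zero on $L$.*

*Proof.* Say $\varphi(r_1)\neq0$. We add a flow of value $\pm1$ around each of $Q_1,\dots,Q_m$ in turn, which makes every rail nonzero. Choose the sign for $Q_1$ so that the value on $r_1$ becomes zero. For $i=2,\dots,m$, choose the sign for $Q_i$ so that the value on $r_i$ becomes nonzero; no later square changes it. The last square $Q_m$ also changes the value on $r_1$ from $0$ to $\pm1$. ∎

**Lemma 2.** *Suppose that $T$ is stable. Then $\Gamma$ is good in each of the following cases.*

*(a) $\mathrm{Cay}(G,\{x\}\cup S)$ has a flow that is nonzero on every $S$-edge and on at least one rung of every $T$-ladder.*

*(b) $S$ is also stable.*

*(c) $X$ generates $G$, the subgroup $\langle x,T\rangle$ is normal, and $S=\{y,y^{-1}\}$ with $y$ of order greater than 2.*

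Note that (b) applies whenever $x$ is central.

*Proof.* (a) Apply Lemma 1 to each $T$-ladder, and add the resulting flows to the given one.

(b) We may assume that $\Gamma$ is connected. Form a graph $B$ whose vertices are the $S$-ladders and the $T$-ladders, and in which each $x$-edge joins its $S$-ladder to its $T$-ladder. Then $B$ is connected and has minimum degree at least 2. Choose an edge $e$ on a cycle of $B$. Since $B-e$ is connected, we can list the ladders as $L_1,\dots,L_k$ so that $e$ lies in $L_1$ and each later ladder shares a rung other than $e$ with an earlier one.

Apply Lemma 1 to the assignment on $L_1$ that is 1 on $e$ and 0 elsewhere. This gives a flow on $L_1$ that is nonzero except possibly on $e$. Starting from this flow, apply Lemma 1 to $L_2,\dots,L_k$ in turn, each time adding $\psi$ to the current flow.

At every stage the flow is nonzero on all edges of the treated ladders, except possibly $e$, and zero on the rails of the others. So Lemma 1 does apply to the next ladder. The value on $e$ is nonzero once its second ladder has been treated, and it does not change afterwards.

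(c) If $xy=yx$, use (b). Otherwise $x\notin\langle xy\rangle$, so the closed walk
$$1,\ x,\ xy,\ xyx,\ (xy)^2,\ \dots,\ 1$$
is a cycle on the vertex set $\langle xy\rangle\cup\langle xy\rangle x$. Send 1 from $g$ to $gy$ for every $g\in G$, and add a flow of value 1 around this cycle. Every $y$-edge now carries 1 or 2, and the $x$-edge at each element of $\langle xy\rangle$ is nonzero.

The vertex sets of the $T$-ladders are the cosets of $A=\langle x,T\rangle$. Each of them meets $\langle xy\rangle$, because $G/A$ is generated by $Ay=Axy$. So (a) applies. ∎

## 4. Cyclic derived subgroup

The following statement is contained in [9, Theorem 1.3].

**Proposition 3.** *If $G'$ is cyclic of square-free order, then $\mathrm{Cay}(G,X)$ is good for every connection multiset $X$ of size 5.*

*Proof.* Take a counterexample with $|G|$ minimal. The hypothesis passes to subgroups and quotients. So $X$ generates $G$, and by (F2) every nontrivial normal subgroup meets $X$.

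No involution $x$ is repeated in $X$. Otherwise $X$ contains $\{x,x,u\}$ for some involution $u$, possibly equal to $x$. Then $\mathrm{Cay}(G,\{x,x,u\})$ is bipartite, as any union of two matchings is, and (F1) gives a contradiction. Also, $G$ has no central involution, since it would lie in $X$ and Lemma 2(b) would apply.

Fix an involution $x\in X$. It is not central, so $G'\ne1$. Every subgroup of prime order in the cyclic group $G'$ is normal in $G$. It therefore has odd order and is generated by some $z\in X$. Since $xzx=z^{\pm1}$, the pair $\{z,z^{-1}\}$ is stable. By Lemma 2(b) there is only one such subgroup. As $|G'|$ is square-free, $G'=\langle z\rangle$. In particular, every subgroup containing $z$ is normal.

By Lemma 2(c), we must have $X=\{x,u,v,z,z^{-1}\}$ with $u,v$ involutions. If some $t\in\{x,u,v\}$ commuted with $z$, it would be the only involution in the normal subgroup $\langle t,z\rangle$, and hence central. So $x,u,v$ all invert $z$, and no product of an odd number of them equals 1. Thus $\mathrm{Cay}(G,\{x,u,v\})$ is bipartite, and (F1) gives a contradiction. ∎

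## 5. A normal Sylow subgroup of order four

Recall that a finite group is supersolvable when all its chief factors have prime order.

**Proposition 4.** *Suppose that $G$ has a normal Sylow 2-subgroup $V$ of order 4 and that $G/V$ is supersolvable. Then every connected simple 5-valent Cayley graph $\Gamma=\mathrm{Cay}(G,X)$ is good.*

*Proof.* All involutions of $G$ lie in $V$. Fix an involution $x\in X$. By Lemma 2(b), we may assume that $x$ is not central. Put $C=C_G(V)\ge V$. Then $G/C$ is nontrivial, has odd order, and embeds in $\mathrm{Aut}(V)$. Hence $V\cong\mathbb Z_2^2$ and $|G:C|=3$. Choose $y\in X\setminus C$. The three involutions of $V$ are
$$x_i=y^ixy^{-i}\qquad(i=0,1,2).$$

Since $V$ is a central Sylow subgroup of $C$, we have $C=V\times H$. Here $H$ consists of the elements of odd order in $C$, so $H\trianglelefteq G$. The $V$-component of $y^3$ commutes with $y$ and is therefore trivial. Thus $y^3\in H$.

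For $j=1,2$, let $\chi_j:C\to\{\pm1\}$ be the homomorphism defined by
$$\chi_j(H)=\{1\},\qquad \chi_j(x)=\chi_j(x_j)=-1 .$$
Then $\ker\chi_1\cap\ker\chi_2=H$.

Write $X=\{x,y,y^{-1}\}\cup T$. The pair $T$ lies in $V$, in $G\setminus C$, or in $C\setminus V$.

**Case 1: $T\subseteq V$.** Then $T=\{x_1,x_2\}$ is stable and $\langle x,T\rangle=V$, so Lemma 2(c) applies.

**Case 2: $T=\{z,z^{-1}\}\subseteq G\setminus C$.** Replacing $z$ by $z^{-1}$ if necessary, assume that $Cz=Cy$. Put
$$w=yz^{-1},\qquad w'=y^{-1}z=y^{-1}w^{-1}y .$$
These elements lie in $C$. They differ from 1 because $\Gamma$ is simple.

For $i$ modulo 3, let $M_i$ be the set of $x$-edges inside $Cy^i$. Let $E_i$ be the set of edges $\{g,gy\}$ and $\{g,gz\}$ with $g\in Cy^i$; these join $Cy^i$ to $Cy^{i+1}$. The six sets $M_i,E_i$ partition the edges of $\Gamma$, and left multiplication by $y$ increases every index by one.

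The set $E_0$ splits into the paths $(c,\,cy,\,cw)$ with $c\in C$. The set $E_2$ splits into the paths $(c,\,cy^{-1},\,cw')$ with $c\in C$. All these paths have distinct middle vertices. Therefore, reading the braces as multisets,

- $M_0\cup E_0$ is a subdivision of $\Delta_3=\mathrm{Cay}(C,\{x,w,w^{-1}\})$;
- $M_0\cup E_0\cup E_2$ is a subdivision of $\Delta_5=\mathrm{Cay}(C,\{x,w,w^{-1},w',w'^{-1}\})$.

Suppose that $w\notin H$. Then $\chi_j(w)=\chi_j(x)=-1$ for some $j$, so $\chi_j$ properly 2-colours the cubic graph $\Delta_3$. Hence $M_0\cup E_0$ is good. So are its translates $M_1\cup E_1$ and $M_2\cup E_2$, and thus $\Gamma$ is good.

Suppose that $w\in H$. Then $w'\in H$ too, so $x$ occurs only once in the connection multiset of $\Delta_5$. As $x$ is central in $C$, Lemma 2(b) shows that $\Delta_5$, and hence $M_0\cup E_0\cup E_2$, is good.

The remaining edges $M_1\cup E_1\cup M_2$ form a translate of the cubic graph $M_0\cup E_0\cup M_1$ on $C\cup Cy$. The edges of the latter are
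$$\{c,\,cx\},\quad \{cy,\,cx_1y\},\quad \{c,\,cy\},\quad \{cw,\,cy\}\qquad(c\in C).$$
Colour $c$ with $\chi_1(c)$ and $cy$ with $-\chi_1(c)$. This colouring is proper, because $\chi_1(x)=\chi_1(x_1)=-1$ and $\chi_1(w)=1$. So the remaining edges also form a good graph, and $\Gamma$ is good.

**Case 3: $T=\{z,z^{-1}\}\subseteq C\setminus V$.** Here $T$ is stable, and we shall use Lemma 2(a).

*A set that meets every ladder.* A chief series of $G$ through $V$ and $C$ has consecutive terms $N,K$ with
$$V\le N<K\le C,\qquad z\in K\setminus N .$$
The index $p=|K:N|$ is an odd prime. Inside each coset of $K$ in $C$ choose one coset of $N$, and let $R$ be the union of the chosen cosets. Then $Ry^3$ also consists of one coset of $N$ from each coset of $K$ in $C$. Put
$$R_0=C\setminus(R\cup Ry^3),\qquad R_1=R,\qquad R_2=C\setminus R .$$
Since $p\ge3$, each $R_i$ contains a coset of $N$ from every coset of $K$ in $C$.

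For $c\in C$ and $i\in\{0,1,2\}$, the $T$-ladder through $cy^i$ contains all the vertices
$$cy^iz^k=c\,(y^izy^{-i})^k\,y^i\qquad(k\in\mathbb Z).$$
The element $y^izy^{-i}$ generates $K$ modulo $N$, so $c\,(y^izy^{-i})^k\in R_i$ for some $k$. Thus every $T$-ladder meets the set
$$W=R_0\cup R_1y\cup R_2y^2 .$$

*The flow.* For $c\in C$, define $j(c)\in\{1,2\}$ by $c\in R_{j(c)}$. Put $s(c)=\chi_{j(c)}(c)$, regarded as $\pm1\in\mathbb Z_3$. Since $V\le N$, the function $j$ is constant on cosets of $V$. Hence
$$s(cx)=s(cx_{j(c)})=-s(c). \tag{1}$$

The $y$-edges are partitioned into the walks $(c,\,cy,\,cy^2,\,cy^3)$ with $c\in C$. Along each walk, send the value $s(c)$ from the inner vertex $cy^{j(c)}$ to each of the two ends (which coincide if $y^3=1$). Every $y$-edge gets a nonzero value. The resulting net outflow $d$ at the vertices is
$$d(cy^{j(c)})=2s(c),\qquad d(cy^{3-j(c)})=0,\qquad d(c)=-s(c)-s(cy^{-3}). \tag{2}$$

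We have $cy^ix=cx_iy^i$, and $x$ commutes with $y^3$. So (1) and (2) give $d(gx)=-d(g)$ for all $g\in G$. We can therefore send $-d(g)$ from $g$ to $gx$ along each $x$-edge, consistently at both ends. This completes a flow on $\mathrm{Cay}(G,\{x,y,y^{-1}\})$.

By (2), $d$ is nonzero on $R_1y\cup R_2y^2$. If $c\in R_0$, then $j(c)=j(cy^{-3})=2$. Since $y^3\in H$, this gives $d(c)=-2\chi_2(c)\ne0$. Thus the flow is nonzero on the $x$-edge at every vertex of $W$, and so on a rung of every $T$-ladder. By Lemma 2(a), $\Gamma$ is good. ∎

## 6. Proof of the theorem

Let $X$ be a connection set of $G$ with $|X|\ge4$. By Tutte's equivalence, it suffices to show that $\mathrm{Cay}(G,X)$ is good. If $|X|$ is even, this follows from (F1).

If $|X|$ is odd, let $X_0\subseteq X$ consist of an involution and two pairs. The edges outside $\mathrm{Cay}(G,X_0)$ form a graph with all degrees even, so it suffices to treat $\mathrm{Cay}(\langle X_0\rangle,X_0)$. The group $\langle X_0\rangle$ is solvable of even order dividing $2n$, so it again satisfies the hypothesis. We may therefore assume that $|X|=5$ and that $X$ generates $G$.

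Let $F$ be the Fitting subgroup of $G$.

If $4\nmid|F|$, then $F$ is nilpotent of square-free order, and hence cyclic. Since $C_G(F)=F$, the quotient $G/F$ embeds in the abelian group $\mathrm{Aut}(F)$. So $G'\le F$, and Proposition 3 applies.

If $4$ divides $|F|$, then the Sylow 2-subgroup $V$ of $F$ is a normal Sylow 2-subgroup of $G$ of order 4. The group $G/V$ is solvable of square-free order, so its chief factors have prime order. Proposition 4 applies. ∎

**Remarks.**

1. Simplicity of the graph is used in Case 2 to ensure that $w\ne1$. It cannot be dropped: for $x,y\in A_4$ of orders 2 and 3, the multigraph $\mathrm{Cay}(A_4,\{x,y,y,y^{-1},y^{-1}\})$ is not good [1, Example 4.2].

2. The conclusion of the theorem holds for every group as in Proposition 4, for example for $A_4\times P$ with $P$ any supersolvable group of odd order. Indeed, in the reduction above, $\langle X_0\rangle$ either satisfies the hypothesis of Proposition 4 or has a unique, hence central, involution. In the second case Lemma 2(b) applies.
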